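\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\6}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1: }}
\newcommand{\fin}{\ \rule{5pt}{5pt}\medskip}

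\begin{document}

\begin{center}
{\LARGE\bf A Nakai--Moishezon criterion for big classes\\[2mm]
on locally conformally K\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
The twisted Bott--Chern classes of the locally conformally K\"ahler (LCK)
metrics with a given Lee form make up a convex cone. Ornea and Verbitsky
asked for a description of this cone. We call a class big if it contains
a singular LCK metric. On a compact LCK manifold of any dimension, with
monodromy $\Z$, we prove that a class contains an LCK metric if and only
if it is big and numerically positive on the subvarieties where the Lee
form is exact. The other subvarieties impose no condition. The singular
set of a singular LCK metric need not be analytic, or even closed, so the
usual induction on subvarieties is not available. We replace it by a
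Monge--Amp\`ere equation on the K\"ahler covering, which draws its mass
from the end of infinite volume.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{The LCK cone}

Let $M$ be a compact connected complex manifold, $\dim_\C M=n\geq 2$. A
Hermitian form $\omega_0$ on $M$ is {\bf locally conformally K\"ahler}
(LCK) if $d\omega_0=\theta\wedge\omega_0$ for a closed 1-form $\theta$,
{\bf the Lee form}. On the smallest covering $\tilde M$ where $\theta$
is exact, we write $\theta=-dh$. Then $\omega:=e^h\omega_0$ is K\"ahler,
and the deck group multiplies it by a character. Forms on $\tilde M$
which transform by this character are called {\bf automorphic}. We say
that $M$ has {\bf monodromy $\Z$} if the deck group is infinite cyclic.
This holds, for instance, whenever $\theta$ is not exact and $b_1(M)=1$.

In \cite{OV1}, Ornea and Verbitsky introduced the twisted Bott--Chern
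group. Its real part is the finite-dimensional space
\[
H^{1,1}_{BC,\theta}(M)=
\frac{\{\text{closed real automorphic $(1,1)$-forms on }\tilde M\}}
{dd^c\{\text{real automorphic functions}\}}.
\]
It maps to the Morse--Novikov cohomology $H^2_\theta(M)$. The classes of
automorphic K\"ahler forms make up an open convex cone, {\bf the LCK
cone}. Problem 1.2 of \cite{OV1} asks to determine this cone, and
Problem 1.1 asks, among other things, for its image in $H^2_\theta(M)$.

For K\"ahler manifolds the question was answered by Demailly and P\u aun
\cite{DP}, in terms of intersection numbers with subvarieties. On LCK
manifolds, the Lee classes are known for Vaisman manifolds \cite{Ts} and
for LCK manifolds with potential \cite{OV4}, and they were studied on
surfaces in \cite{AD,Ot2}. There is also a Harvey--Lawson type criterion
in terms of currents \cite{HL,Ot1}. We know of no published criterion
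in terms of subvarieties which is valid on general LCK manifolds.

\subsection{The main theorem}

\begin{definition}
Let $a$ be a closed real automorphic $(1,1)$-form. Its class $[a]$ is
called {\bf LCK} if it lies in the LCK cone, and {\bf nef} if
$[a+\delta\omega]$ is LCK for all $\delta>0$. It is called {\bf big} if
\begin{equation}\label{big}
a+dd^c\phi\geq\epsilon\omega
\end{equation}
in the sense of currents, for some $\epsilon>0$ and some automorphic
$\phi\in L^1_\loc(\tilde M)$. The left hand side of \eqref{big} is then
called {\bf an LCK current}.
\end{definition}

A twisted class can be integrated over the compact subvarieties of
$\tilde M$. These are the lifts of those irreducible subvarieties of $M$
on whose resolution $\theta$ becomes exact. Below, $V$ runs through the
compact irreducible subvarieties of $\tilde M$, of dimension $p\geq 1$.

\begin{theorem}\label{main}
Let $M$ be a compact LCK manifold with monodromy $\Z$, and
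$[a]\in H^{1,1}_{BC,\theta}(M)$. The following are equivalent.
\begin{description}
\item[(i)] The class $[a]$ is LCK.
\item[(ii)] It is big, and $\int_V a^k\wedge\omega^{p-k}>0$ for all $V$
and all $1\leq k\leq p$.
\item[(iii)] It is nef and big, and $\int_V a^p>0$ for all $V$.
\end{description}
The LCK cone is a connected component of the set of big classes such
that $\int_V a^p>0$ for all $V$.
\end{theorem}

The integrals depend only on Morse--Novikov classes. Thus two big
classes with the same image in $H^2_\theta(M)$ are either both LCK or
both not. In the corollaries, $M$ is as in Theorem \ref{main}.

\begin{corollary}\label{nosub}
If $\tilde M$ has no compact subvarieties of positive dimension, then
every LCK current is Bott--Chern cohomologous to an LCK metric.
\end{corollary}

\begin{corollary}\label{zero}
Suppose that the zero class is big, that is, $\tilde M$ carries a
singular automorphic K\"ahler potential. Then the LCK cone is given by
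the inequalities of Theorem \ref{main} (ii) alone. If, moreover,
$n\geq 3$ and $\tilde M$ has no compact subvarieties of positive
dimension, then $M$ embeds into a Hopf manifold.
\end{corollary}

The last statement extends the embedding theorem of \cite{OV1,OV2} to
singular potentials on such manifolds. An application to Seshadri
constants is given in Corollary \ref{seshadri}.

Theorem \ref{main} is not a full solution of the problem of Ornea and
Verbitsky. We assume that the monodromy is $\Z$, and we do not give a
numerical criterion for bigness. Some such condition is needed: an Inoue
surface has no curves, and its zero class is not LCK \cite{Ot2}.

\subsection{Singularities of LCK currents}

In K\"ahler geometry, one regularizes a K\"ahler current until its
singularities are analytic \cite{De}, and argues by induction on the
singular set \cite{Pa,DP}. For LCK currents the singular set can be much
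worse. Consider the Hopf manifold $(\C^n\backslash 0)/(z\sim 2z)$ and the
function
\[
\phi=|z|^{\log_2 3}+\sum_{j\in\Z}3^j
\left(\log|1-2^{-j}z_1|+2^{-j}\operatorname{Re}z_1\right).
\]
It satisfies $\phi(2z)=3\phi(z)$, and $dd^c\phi$ is an LCK current. Its
Lelong numbers are positive exactly on the hyperplanes $z_1=2^j$, and the
image of these hyperplanes in $M$ is not closed. The Lelong numbers are
unbounded on $\tilde M$, so no uniform attenuation removes them all.

The content of Theorem \ref{main} is that such non-compact singular sets
never obstruct. If a nef and big class is not LCK, we find a
$dd^c$-closed positive current $S$ which annihilates it and lives on an
analytic set $V\subset\tilde M$ (Section \ref{nullsec}). For compact $V$,
this contradicts a theorem of Collins and Tosatti \cite{CT}. A non-compact
$V$ has to go out to the end of infinite volume. We move a fixed amount
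of Monge--Amp\`ere mass from that end onto a smoothing of $S$
(Section \ref{masec}). An inequality of Chiose and Popovici \cite{Ch,Po}
shows that the resulting current is uniformly positive on the smoothing.
The key point is that a finite amount of mass cannot create a Lelong
number along a non-compact $V$. Because of this, the positivity passes
to $S$ itself (Section \ref{proofsec}).

\section{Automorphic forms and currents}

\subsection{The K\"ahler covering}

From now on, $M$ is as in Theorem \ref{main}. The deck group has a
generator $\gamma$ with $\gamma^*h=h+\ell$, $\ell>0$. The function $h$ is
proper, and $\eta$ is automorphic when $\gamma^*\eta=e^\ell\eta$. The
sets $\{h<R\}$ have finite $\omega$-volume. Pointwise norms are taken
with respect to the invariant metric $\omega_0$.

We normalize $dd^c=\frac{\sqrt{-1}}{\pi}\6\bar\6$, so that
$(dd^c\log|z|)^n$ is the Dirac mass. For a smooth closed real
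$(1,1)$-form $b$, a function $\Psi$ is {\bf $b$-psh} if it is
quasi-plurisubharmonic and $b+dd^c\Psi\geq 0$. Its Lelong number at $x$
is denoted by $\nu(\Psi,x)$. By Siu's theorem \cite{Si}, the sets
$\{\nu(\Psi,\cdot)\geq c\}$, $c>0$, are analytic. The function $\phi$ in
\eqref{big} is taken to be $(a-\epsilon\omega)$-psh. Since it is
automorphic,
\begin{equation}\label{lelong}
\nu(\phi,x)\leq Ce^{h(x)}.
\end{equation}

Fix finitely many coordinate balls of radius $4$ in $M$, whose
coordinates extend past their closures, and whose unit balls cover $M$.
Denote their lifts to $\tilde M$ by $B_i(4)$, the concentric balls by
$B_i(r)$, and the value of $h$ at the center by $h_i$. Choose smooth
functions $\chi_i\geq 0$, supported in $B_i(1)$ and permuted by $\gamma$,
with $\sum\chi_i^2=1$. An automorphic form $b$ as above has potentials
$\beta_i$ on $B_i(4)$, of $C^2$-norm $O(e^{h_i})$.

We say that $\Psi$ has {\bf moderate growth} on a set $Z$, with constant
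$K$, if $\|\Psi\|_{L^1(B_i(3))}\leq Ke^{h_i}$ whenever $\supp\chi_i$
meets $Z$.

\subsection{Results used in the proof}

\begin{theorem}\label{psy}
(Pan, Sheng and You \cite{PSY}) The Bott--Chern class of the form
$dd^ch=d^c\theta$ on $M$ is pseudoeffective. Equivalently, $\tilde M$
carries a plurisubharmonic function $u\not\equiv-\infty$ such that $u-h$
is invariant and $u\leq h$.
\end{theorem}

\begin{theorem}\label{ct}
(Collins and Tosatti \cite{CT}) Let $Z$ be a compact subvariety of a
K\"ahler manifold $(X,\omega)$, where $X$ need not be compact, and let
$a$ be a closed real $(1,1)$-form on $X$. Suppose that
$\int_Va^k\wedge\omega^{\dim V-k}>0$ for all irreducible $V\subset Z$ and
all $1\leq k\leq\dim V$. Then $a+dd^cf>0$ near $Z$, for some smooth $f$.
\end{theorem}

\begin{theorem}\label{cut}
(\cite{Ba,DEE}) If $S$ is a positive $dd^c$-closed current of bidimension
$(1,1)$, and $V$ is an analytic set, then $dd^c({\bf 1}_VS)\geq 0$.
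\end{theorem}

We use the calculus of Bedford and Taylor \cite{BT} freely, together
with the following facts.

\begin{lemma}\label{btlemma}
Let $U$ be a bounded plurisubharmonic function on an open subset of
$\C^n$, let $H$ be the absolutely continuous part of $dd^cU$, and let
$\omega$ be a K\"ahler form.
\begin{description}
\item[(i)] We have
$H^{n-1}\wedge\omega\leq(dd^cU)^{n-1}\wedge\omega$.
\item[(ii)] If $(dd^cU)^n\geq f\,dV$, with $f\geq 0$ bounded, then
$H^n\geq f\,dV$ almost everywhere.
\item[(iii)] If $U\leq U'$, with $U'$ smooth and plurisubharmonic, then
the measures $(dd^cU)^{n-1}\wedge\omega$ and $(dd^cU')^{n-1}\wedge\omega$
coincide on $\{U=U'\}$.
\end{description}
\end{lemma}

\pf For (i), apply Fatou's lemma to the convolutions of $U$. For (ii),
Ko\l odziej's inequality for mixed Monge--Amp\`ere measures (see
\cite{Di}) gives $dd^cU\wedge Q^{n-1}\geq f^{1/n}dV$ for each constant
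positive form $Q$ with $Q^n=dV$. Take absolutely continuous parts, and
minimize over a countable dense set of $Q$.

Di Nezza and Trapani \cite{DT} proved that $(dd^cU)^n=(dd^cU')^n$ on the
contact set. Their theorem concerns compact K\"ahler manifolds. It
applies here after $U$ and $U'$ are extended from a small ball to
$\C P^n$, by a maximum and a regularized maximum with
$A\log(1+|z|^2)-A'$. Add $s$ times a local potential of $\omega$ to both
functions, and compare the coefficients of $s$. This gives (iii). \fin

\section{Regularization on the K\"ahler covering}

\subsection{Smoothing}

The following gluing goes back to Demailly \cite{De}. We allow a variable
scale $t$, in order to preserve automorphy.

\begin{lemma}\label{glue}
Let $t=1$ or $t=e^h/k$, $k\geq 1$. Let $f_i$ be smooth functions defined
near $\supp\chi_i$, and let $D(x)$ be the maximum of $|f_i(x)-f_j(x)|$
over all $i,j$ with $x\in\supp\chi_i\cap\supp\chi_j$. Put
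\[
F=t\log\sum_i\chi_i^2e^{f_i/t},\qquad p_i=\chi_i^2e^{(f_i-F)/t}.
\]
Then $\sum p_i=1$, and
$dd^cF\geq\sum p_i\,dd^cf_i-C_0\,t\,e^{D/t}\omega_0$, where $C_0$ depends
only on $h$, $\omega_0$ and the $\chi_i$. The same holds over any open
subset of $\tilde M$.
\end{lemma}

\pf By continuity, it suffices to work near a point where each $\chi_i$
is either positive or identically zero. The function
$(y,t)\mapsto t\log\sum e^{y_i/t}$ is convex. At
$y_i=f_i+t\log\chi_i^2$, its partial derivatives are $p_i$ and
$-\sum p_i\log p_i$. The latter is bounded in terms of the multiplicity
of the cover. Hence
\[
dd^cF\geq\sum p_i\,dd^c(f_i+t\log\chi_i^2)-Ct\,\omega_0.
\]
Since $|dt|+|dd^ct|\leq Ct$, we have
$dd^c(t\log\chi_i^2)\geq-Ct\chi_i^{-2}\omega_0$. Finally,
$p_i\leq\chi_i^2e^{D/t}$. \fin

Let $b$ be a closed real automorphic $(1,1)$-form, $\Psi$ a $b$-psh
function, and $T=b+dd^c\Psi$. Denote by $*_i$ the convolution in the
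$i$-th chart, and by $\rho_r$ a radial smoothing kernel supported in the
ball of radius $r$. For small $r$, put
\[
\Psi_{i,r}=(\Psi+\beta_i)*_i\rho_r-\beta_i,\qquad
D_r(\Psi)=e^{-h}\max_{i,j}|\Psi_{i,r}-\Psi_{j,r}|,
\]
the maximum being taken as in Lemma \ref{glue}. By the mean value
property, $\Psi_{i,r}$ does not depend on the choice of $\beta_i$. Let
$R_{k,r}\Psi$ be the result of gluing the $\Psi_{i,r}$ with $t=e^h/k$. It
is smooth, it is automorphic if $\Psi$ is, and
\begin{equation}\label{reg}
b+dd^cR_{k,r}\Psi\geq\sum_ip_i\,T*_i\rho_r-\frac{C_0}{k}\,
e^{kD_r(\Psi)}\,\omega.
\end{equation}
If $\Psi$ has moderate growth on $Z$, then $R_{k,r}\Psi$ and its first
two derivatives are $O(e^h)$ on $Z$, for fixed $k$ and $r$.

\begin{lemma}\label{slope}
\begin{description}
\item[(i)] If $\Psi$ has moderate growth on $Z$ with constant $K$, then
$D_r(\Psi)$ is bounded on $Z$ by a constant which depends on $K$ and $b$,
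but not on $r$.
\item[(ii)] Let $r_m\to0$, and let $\Psi_m\to\Psi$ in $L^1_\loc$ be
$b$-psh functions. If $\nu(\Psi,x)=0$, then $D_{r_m}(\Psi_m)(x)\to0$.
\end{description}
\end{lemma}

\pf We follow B\l ocki and Ko\l odziej \cite{BK}. In the $i$-th chart, let
$m_i(x,r)$ be the maximum of $\Psi+\beta_i$ on the ball of radius $r$
around $x$, and put $\sigma_i(x,r)=m_i(x,2r)-m_i(x,r)$. Since $m_i$ is
convex and non-decreasing in $\log r$, the function $\sigma_i$ is
non-decreasing in $r$, and tends to $\nu(\Psi,x)\log2$ as $r\to0$.

By Harnack's inequality, the mean of $\Psi+\beta_i$ on the sphere of
radius $s\leq r$ is at least $m_i(x,s)-C\sigma_i(x,r)$. By convexity,
$m_i(x,s)\geq m_i(x,r)-\sigma_i(x,r)\log_2(r/s)$. Integrating in $s$, we
find
\[
0\leq m_i(x,r)-\beta_i(x)-\Psi_{i,r}(x)\leq C\sigma_i(x,r).
\]
There is an $A\geq 1$ such that a small ball of radius $r$ in one chart
lies between the balls of radii $r/A$ and $Ar$ in another. As
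$|d\beta_i|\leq Ce^h$, we obtain
\[
D_r(\Psi)(x)\leq Ce^{-h(x)}\max_i\sigma_i(x,r')+Cr
\qquad\text{whenever } Ar\leq r'\leq\tfrac12.
\]
Now (i) follows from
$\sigma_i(x,\frac12)\leq C\|\Psi+\beta_i\|_{L^1(B_i(3))}$. For fixed $r'$,
Hartogs' lemma shows that $\sigma_i(x,r')$ is continuous under
$L^1_\loc$-convergence of $b$-psh functions. To get (ii), let
$m\to\infty$ and then $r'\to0$. \fin

\subsection{Currents which are smooth below a given level}

\begin{lemma}\label{bergman}
Suppose that \eqref{big} holds. There are a function $w$ on $\tilde M$,
an analytic set $E_0$ and a constant $C$, such that $h\geq-C$ on $E_0$,
the function $w$ is smooth outside of $E_0$, and
\[
\phi-C\leq w\leq C(1+e^h),\qquad a+dd^cw\geq\epsilon\omega-C\omega_0.
\]
Locally, $w=\frac12\log\sum|F_\alpha|^2+O(1)$, for finitely many
holomorphic functions $F_\alpha$ which define $E_0$.
\end{lemma}

\pf This is Demailly's approximation \cite{De}. We check that its
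constants are uniform on $\tilde M$. Let $\beta_i$ be potentials of
$a-\epsilon\omega$, and $U_i=\phi+\beta_i$. Let $K_i(x)$ be the supremum
of $|F(x)|^2$ over holomorphic functions $F$ on $B_i(3)$ with
$\int|F|^2e^{-2U_i}\leq1$. Put $w_i=\frac12\log K_i-\beta_i$, so that
$a+dd^cw_i\geq\epsilon\omega$. The Ohsawa--Takegoshi theorem and the mean
value inequality give $\phi-C\leq w_i\leq C(1+e^h)$ on $B_i(1)$.

Let $x\in\supp\chi_i\cap\supp\chi_j$, and let $F$ be extremal for
$K_i(x)$. On a ball of fixed small radius around $x$, write
$\beta_j-\beta_i=\operatorname{Re}G$ with $G$ holomorphic. Cut off $Fe^G$
in this ball, and correct it by H\"ormander's theorem on $B_j(3)$, with
the weight $2U_j+2n\log|z-x|+|z|^2$. The result is holomorphic on
$B_j(3)$, it takes the value $F(x)e^{G(x)}$ at $x$, and its norm is
bounded independently of $U_j$. Therefore $w_j(x)\geq w_i(x)-C$.

The functions $K_i$ vanish exactly on the zero set $E_0$ of the
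multiplier ideal of $\phi$. By coherence, $K_i$ is locally comparable to
a finite sum $\sum|F_\alpha|^2$. Skoda's integrability lemma gives
$\nu(\phi,\cdot)\geq1$ on $E_0$, so $h$ is bounded below on $E_0$ by
\eqref{lelong}. Glue the $w_i$ by Lemma \ref{glue}, with $t=1$. The
inequality for $dd^cw$ holds outside of $E_0$, and it extends across
$E_0$ because $w$ is locally bounded above. \fin

For a class which is nef as well as big, we pass slowly from a smooth
potential to translates of $w$. The potentials are far apart, and we
spread the cost of the transition over many levels.

\begin{proposition}\label{base}
Suppose that $[a]$ is nef and satisfies \eqref{big}. Let $\delta>0$,
$J_0\in\R$, and $b=a+3\delta\omega$. There are a $b$-psh function $\psi$
and a number $J>J_0$ with the following properties, where
$T=b+dd^c\psi$.
\begin{description}
\item[(i)] We have $T\geq\delta\omega$ everywhere, and
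$T\geq\frac\epsilon2\omega$ on $\{h\geq J\}$.
\item[(ii)] The function $\psi$ is smooth outside of an analytic set
$E\subset\{h>J_0\}$. Up to a locally bounded term, it is locally a finite
positive combination of functions $\log\sum|F_\alpha|^2$.
\item[(iii)] The function $\psi$ has moderate growth on $\tilde M$, and
$\psi\leq Ce^h$. For $h\ll0$, it coincides with a smooth automorphic
function.
\end{description}
\end{proposition}

\pf Choose a smooth automorphic $\phi_\delta$ with
$a+\delta\omega+dd^c\phi_\delta>0$. Join $\phi_\delta$ to $w$ by a
cut-off function, at a level below $E_0$. We obtain a function $w'$ and
constants $C_1,C_2$ such that $w'=\phi_\delta$ for $h\leq-C_1$, and
\[
a+\delta\omega+dd^cw'\geq
\begin{cases}
0,&h\leq-C_1,\\
-C_2\,\omega,&|h|\leq C_1,\\
\frac\epsilon2\omega,&h\geq C_1.
\end{cases}
\]
The function $e^{j\ell}w'\circ\gamma^{-j}$ satisfies the same
inequalities, with $h$ replaced by $h-j\ell$. Put
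\[
\psi=\frac1L\sum_{j=L+1}^{2L}e^{j\ell}\,w'\circ\gamma^{-j}.
\]
At any point, at most $2C_1/\ell+1$ terms are in the middle range. For
large $L$, this gives $a+\delta\omega+dd^c\psi\geq-\delta\omega$, and (i)
holds with $J=2L\ell+C_1$. The set $E$ is the union of the $\gamma^jE_0$,
$L<j\leq2L$, and it lies in $\{h>J_0\}$ for large $L$. The remaining
properties follow from Lemma \ref{bergman}. \fin

\section{Null currents of a nef and big class}\label{nullsec}

For a positive current $S$ of bidimension $(1,1)$, we say that $S$
{\bf charges} a Borel set if this set has positive measure for
$\omega\wedge S$.

\begin{proposition}\label{null}
Let $[a]$ be nef and big, but not LCK. There are an irreducible analytic
set $V\subset\tilde M$, on which $h$ is bounded below, and a non-zero
positive current $S$ of bidimension $(1,1)$, supported on $V$, such that:
\begin{description}
\item[(i)] the mass $\|S\|:=\int\omega\wedge S$ is finite, and $S$ charges
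no proper analytic subset of $V$;
\item[(ii)] $\int dd^cf\wedge S=0$ for each smooth function $f$ which is
$O(e^h)$ on $V$, together with its first two derivatives;
\item[(iii)] $\int a\wedge S\leq0$.
\end{description}
\end{proposition}

\pf {\bf Step 1:} The affine space of smooth automorphic forms in $[a]$
misses the open cone of positive automorphic forms. By the Hahn--Banach
theorem, as in \cite{HL,Ot1}, there is a non-zero positive $dd^c$-closed
current $S'$ on $\tilde M$, with $\gamma^*S'=e^{-\ell}S'$ and
$\int_Ma\wedge S'\leq0$. Here the product of $S'$ with an automorphic
$(1,1)$-form is regarded as a measure on $M$.

\step{2} We claim that $S'$ charges the set $\{\nu(\phi,\cdot)>0\}$.
Apply \eqref{reg} to $b=a-\epsilon\omega$ and $\Psi=\phi$. As
$R_{k,r}\phi$ is automorphic,
\[
0\geq\int_M(a+dd^cR_{k,r}\phi)\wedge S'\geq
\int_M\Big(\epsilon-\frac{C_0}ke^{kD_r(\phi)}\Big)\,\omega\wedge S'.
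\]
If the claim fails, then by Lemma \ref{slope} and dominated convergence,
the right hand side tends to $(\epsilon-C_0/k)\int_M\omega\wedge S'$ as
$r\to0$. This is positive for large $k$, a contradiction.

\step{3} By Siu's theorem and \eqref{lelong}, the current $S'$ charges an
irreducible analytic set on which $h$ is bounded below. Choose such a set
$V$ of minimal dimension, and put $S={\bf 1}_VS'$. Then $S$ charges no
proper analytic subset of $V$.

The translates $\gamma^jV$ are distinct, since the infima of $h$ on them
are distinct. Their pairwise intersections are therefore not charged.
It follows that
\begin{equation}\label{unfold}
\int_{\tilde M}A\wedge S\leq\int_MA\wedge S'
\end{equation}
for each positive automorphic form $A$. Taking $A=\omega$, we get (i).

\step{4} Let $\zeta_R=\zeta(h-R)$, where $\zeta\geq 0$ is a smooth function
equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The restriction
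of $\zeta_R$ to $V$ has compact support. By Theorem \ref{cut},
$dd^cS\geq0$, while
\[
\int\zeta_R\,dd^cS=\int dd^c\zeta_R\wedge S\leq Ce^{-R}\|S\|
\longrightarrow0.
\]
Hence $dd^cS=0$. For $f$ as in (ii), we get
$\int dd^c(\zeta_Rf)\wedge S=0$. The terms containing derivatives of
$\zeta_R$ are bounded by a constant times the mass of $S$ in
$\{h\geq R\}$. Letting $R\to\infty$ proves (ii).

Finally, apply \eqref{unfold} to a K\"ahler form
$A=a+\delta\omega+dd^c\phi_\delta$, and use (ii) for $f=\phi_\delta$. This
gives $\int a\wedge S\leq\delta\int_M\omega\wedge S'$ for all $\delta>0$,
which is (iii). \fin

\section{A Monge--Amp\`ere equation on the covering}\label{masec}

In this section, we fix $T=b+dd^c\psi$, $E$, $J_0$ and $J$ as in
Proposition \ref{base}. A function $v$ on $\tilde M\backslash E$ is called
{\bf admissible} if it is bounded and $\psi+v$ extends to a $b$-psh
function. We then write $T_v=b+dd^c(\psi+v)$. Products of such currents
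are computed on $\tilde M\backslash E$ and extended by zero.

Over a relatively compact open set, choose a modification which makes the
ideals $(F_\alpha)$ of Proposition \ref{base} (ii) principal. The pullback
of each $T_v$ is then the sum of a fixed effective $\R$-divisor and a
closed positive current with locally bounded potentials. Our products are
the Bedford--Taylor products of the latter currents, which do not charge
analytic sets. In particular, they have locally finite mass, and we may
use integration by parts, the comparison principle and monotone
convergence as for bounded potentials.

\subsection{Stokes' formula at the end of finite volume}

No mass is gained or lost at the end $h\to-\infty$. This is where we use
Theorem \ref{psy}.

\begin{lemma}\label{stokes}
Let $v\leq0$ be admissible, with $v=0$ for $h\gg0$.
\begin{description}
\item[(i)] For each admissible $f\leq0$, we have
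$\displaystyle\int_{\{v<f\}}T_f^n\leq\int_{\{v<0\}}T_v^n$.
\item[(ii)] We have
$\displaystyle\int_{\{h<J\}}T_v^{n-1}\wedge\omega\leq
\int_{\{h<J\}\cup\{v<0\}}T^{n-1}\wedge\omega$.
\end{description}
\end{lemma}

\pf Let $u$ be as in Theorem \ref{psy}, and put
$q=\kappa\big(u-\log(1+e^h)\big)$. Since $dd^c\log(1+e^h)\leq C\omega$, we
can choose $\kappa>0$ so small that $dd^cq\geq-\delta\omega\geq-T$. Also
$q\leq0$, and $q\to-\infty$ as $h\to-\infty$. Fix $K>\sup|v|$, and let
$0<\eta<1$.

For (i), the function $f_\eta=(1-\eta)f+\max(\eta q,-K)-\eta$ is
admissible, and $T_{f_\eta}\geq(1-\eta)T_f$. The set $\{v<f_\eta\}$ is
relatively compact and is contained in $\{v<0\}$. By the comparison
principle,
\[
(1-\eta)^n\int_{\{v<f_\eta\}}T_f^n\leq\int_{\{v<f_\eta\}}T_v^n\leq
\int_{\{v<0\}}T_v^n.
\]
As $\eta\to0$, we have $f_\eta\to f$ outside of a pluripolar set, and
Fatou's lemma gives (i).

For (ii), put $v_\eta=\max\big((1-\eta)v+\eta(q-K),\,-K-1\big)$. These
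functions are admissible and uniformly bounded. As $\eta$ decreases to
$0$, they increase to $v$ outside of a pluripolar set. Moreover,
$v_\eta=-K-1$ for $h\ll0$. Choose $R>J$ such that $v=0$ on $\{h>R-1\}$,
and let $\zeta_R$ be as in Section \ref{nullsec}. Consider the closed
positive current
$\Sigma_\eta=\sum_{j=0}^{n-2}T^j\wedge T_{v_\eta}^{n-2-j}\wedge\omega$. The
function $\zeta_R\,(v_\eta+K+1)$ has compact support, and
$\int dd^c\zeta_R\wedge\Sigma_\eta=0$. Integrating by parts, we obtain
\[
\int\zeta_R\,(T_{v_\eta}^{n-1}-T^{n-1})\wedge\omega=
\int v_\eta\,dd^c\zeta_R\wedge\Sigma_\eta.
\]
The right hand side tends to $0$ by monotone convergence, because $v=0$
near the support of $dd^c\zeta_R$. Hence
\[
\int\zeta_R\,T_v^{n-1}\wedge\omega\leq\int\zeta_R\,T^{n-1}\wedge\omega.
\]
The last integral is finite: for $h\ll0$ we have $T\leq C\omega$, and the
$\omega$-volume of this region is finite. By Lemma \ref{btlemma} (iii),
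the two measures agree on $\{v=0\}$. Subtracting the contribution of
$\{v=0\}\cap\{h\geq J\}$, we get (ii). \fin

\subsection{Drawing mass from the end of infinite volume}

In the next statement, the constant in (ii) does not depend on $\delta$,
and the constant $c$ does not depend on $\Omega$.

\begin{proposition}\label{ma}
Let $B$ be a coordinate ball which is relatively compact in $\{h<J_0\}$.
There is a constant $c>0$ with the following property. For each non-zero
smooth semipositive $(n-1,n-1)$-form $\Omega$ with compact support in $B$,
there is an admissible function $v\leq0$ such that:
\begin{description}
\item[(i)] $\displaystyle\int_{\{v<f\}}T_f^n\leq c$ for each admissible
$f\leq0$;
\item[(ii)] $\displaystyle\int T_v\wedge\Omega\geq\frac{\epsilon}{12n}
\int\omega\wedge\Omega$;
\item[(iii)] on each set $\{h\geq h_*\}$, the function $\psi+v$ has
moderate growth, with a constant independent of $\Omega$.
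\end{description}
\end{proposition}

\pf Put
\[
c=\epsilon\int_{\{h<J\}}T^{n-1}\wedge\omega,\qquad
\|\Omega\|=\int\omega\wedge\Omega,\qquad
\mu=\frac{\omega\wedge\Omega}{\|\Omega\|}.
\]
Then $0<c<\infty$, and $\mu$ is a smooth probability measure on $B$. Let
$\tau>0$ be a parameter, to be chosen in Step 4.

\step{1} Consider the family $\mathcal F$ of admissible functions
$v\leq0$ with
\begin{equation}\label{sub}
T_v^n\geq c\,e^{\tau v}\mu.
\end{equation}
Take $K$ so large that $T^n\geq ce^{-\tau K}\mu$. For $R\gg0$, we have
$|dd^c(K\zeta_R)|\leq\delta e^h$ on the support of $dd^c\zeta_R$, and
$\zeta_R=1$ on $B$. Therefore $-K\zeta_R\in\mathcal F$.

The family $\mathcal F$ is stable under maxima and under regularized
increasing limits. Hence it has a largest element $v$. Since
$v\geq-K\zeta_R$, we have $v=0$ for $h\gg0$. We claim that
\begin{equation}\label{eq}
T_v^n=c\,e^{\tau v}\mu\qquad\text{on the open set }\{v<0\}\subset
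\tilde M\backslash E.
\end{equation}
This is the usual balayage argument. Let $\beta$ be a local potential of
$b$. Near a point where $v<0$, choose a ball on whose closure
$\sup(\beta+\psi+v)<\inf(\beta+\psi)$. Solve the equation \eqref{eq} in
this ball, with the boundary values of $v$. For continuous boundary
values this is possible by \cite{Ce}, since the right hand side is
non-decreasing in the unknown. In general one takes a decreasing limit.
By the comparison principle the solution is at least $v$, and by the
choice of the ball it is negative. Extended by $v$, it belongs to
$\mathcal F$, so it is equal to $v$.

By \eqref{eq}, $\int_{\{v<0\}}T_v^n\leq c$. Now (i) follows from
Lemma \ref{stokes} (i).

\step{2} We prove (iii), with constants which are also independent of
$\tau$. Taking $f=0$ in (i), we get
\begin{equation}\label{eaten}
\delta^n\int_{\{v<0\}}\omega^n\leq\int_{\{v<0\}}T^n\leq c.
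\end{equation}
The $\omega$-volume of $B_i(1)$ is comparable to $e^{nh_i}$. Hence, when
$h_i$ exceeds a fixed constant, $v$ vanishes on at least half of
$B_i(1)$. As $\psi$ has moderate growth, it follows that
$\psi+v\geq-Ce^{h_i}$ at some point of $B_i(1)$. On the other hand,
$\psi+v\leq\psi\leq Ce^h$ everywhere. The compactness theorem for
plurisubharmonic functions gives the required $L^1$-bound on these balls.
Since $\tilde M$ is connected, the same theorem bounds $\psi+v$ in
$L^1_\loc(\tilde M)$. This takes care of the finitely many other balls
which meet $\{h\geq h_*\}$.

\step{3} On $\{h\geq J\}$ we have
$T^{n-1}\wedge\omega\leq\frac2\epsilon T^n$. By Lemma \ref{stokes} (ii),
the definition of $c$, and \eqref{eaten},
\begin{equation}\label{mixed}
\int_BT_v^{n-1}\wedge\omega\leq\frac c\epsilon+\frac{2c}\epsilon=
\frac{3c}\epsilon.
\end{equation}

\step{4} Let $H$ be the absolutely continuous part of $T_v$ on $B$. We
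use the pointwise inequality
\[
(H\wedge\Omega)\,(H^{n-1}\wedge\omega)\geq\frac1n\,H^n\,
(\omega\wedge\Omega)
\]
as in \cite{Ch,Po}. In a basis where $\omega$ is standard and $H$ is
diagonal with entries $\lambda_j>0$, it reads
$(\sum\lambda_j\Omega_j)(\sum\lambda_j^{-1})\geq\sum\Omega_j$, where the
$\Omega_j\geq0$ are the diagonal entries of $\Omega$. By
Lemma \ref{btlemma} (ii) and \eqref{sub}, $H^n\geq ce^{\tau v}\mu$.
Lemma \ref{btlemma} (i) and the Cauchy--Schwarz inequality then give
\[
\int T_v\wedge\Omega\cdot\int_BT_v^{n-1}\wedge\omega\geq
\frac{c\,\|\Omega\|}{n}\Big(\int e^{\tau v/2}\,d\mu\Big)^2.
\]
Since $\mu$ is smooth, Step 2 bounds $\int|v|\,d\mu$ independently of
$\tau$. By Jensen's inequality, we can choose $\tau$ so small that
$\int e^{\tau v/2}d\mu\geq\frac12$. Together with \eqref{mixed}, this
proves (ii). \fin

\subsection{Finite mass and Lelong numbers}

The functions $\psi+v$ of Proposition \ref{ma} form a relatively compact
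family in $L^1_\loc$. Their limits can have poles, but they have no new
Lelong numbers along analytic sets which go out to $h=+\infty$.

\begin{proposition}\label{nolelong}
Let $v_m$ be admissible functions which satisfy
Proposition \ref{ma} (i) with the same constant $c$, and suppose that
$\psi+v_m\to\Psi$ in $L^1_\loc$. Let $V\not\subset E$ be an irreducible
analytic set on which $h$ is unbounded above. Then $\nu(\Psi,\cdot)=0$ on
$V$, outside of a countable union of proper analytic subsets.
\end{proposition}

\pf By Siu's theorem, it suffices to exclude that $\nu(\Psi,\cdot)\geq s$
on the whole of $V$, for some $s>0$. Suppose that this is so, and fix an
integer $N$. The set $V\backslash E$ is dense in $V$. Hence it contains
points $x_1,\ldots,x_N$ where $h$ is as large as we like, with disjoint
coordinate balls of radius $1$ around them.

Let $0\leq\xi\leq1$ be a cut-off function on the unit ball, equal to $1$
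near the origin, and put
\[
f=\max\Big(\frac s2\sum_{j=1}^N\xi(z-x_j)\log|z-x_j|,\,-K\Big).
\]
On these balls we have $dd^cf\geq-Cs\,\omega_0$, while
$T\geq\delta e^h\omega_0$. So $f$ is admissible if the $h(x_j)$ are large
enough. For large $K$, consider the closed ball
$\{|z-x_j|\leq e^{-2K/s}\}$. On it, $f=-K$, and the measure
$T_f^n\geq(dd^cf)^n$ has mass at least $(s/2)^n$.

Near $x_j$, the function $\psi$ is smooth and
$\Psi\leq s\log|z-x_j|+O(1)$. Therefore $\Psi-\psi\leq-2K+O(1)<-K$ on
this ball, if $K$ is large. By Hartogs' lemma, all $N$ balls lie in
$\{v_m<f\}$ for large $m$. It follows that $N(s/2)^n\leq c$. Since $N$ is
arbitrary, this is a contradiction. \fin

\section{The Nakai--Moishezon criterion}\label{proofsec}

\subsection{Proof of the main theorem}

\begin{theorem}\label{key}
A nef class $[a]$ which satisfies condition (ii) of Theorem \ref{main} is
LCK.
\end{theorem}

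\pf Suppose that it is not, and take $V$ and $S$ as in
Proposition \ref{null}.

\step{1} If $V$ is compact, Theorem \ref{ct} gives a smooth function $f$
with $a+dd^cf>0$ near $V$. (This is trivial when $V$ is a point.) We may
assume that $f$ has compact support. Then
\[
\int a\wedge S=\int(a+dd^cf)\wedge S>0,
\]
contrary to Proposition \ref{null} (iii). Hence $V$ is not compact. Since
$h$ is proper, and bounded below on $V$, it is unbounded above on $V$.

\step{2} Choose a point of $\supp S$. Modifying the partition
$\{\chi_i^2\}$, we may assume that $\chi_0=1$ on a small coordinate ball
$B$ around this point. The constant $C_0$ of Lemma \ref{glue} is now
fixed. Let $0\leq\xi\leq1$ be a smooth function with compact support in
$B$, such that
\[
m_0:=\int\xi\,\omega\wedge S>0.
\]
For small $r$, the form $\Omega_r=(\xi S)*_0\rho_r$ is smooth,
semipositive and compactly supported in $B$. Also
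$\int\omega\wedge\Omega_r\to m_0$ as $r\to0$.

Fix $\delta>0$, and choose $J_0$ such that $B$ is relatively compact in
$\{h<J_0\}$. Let $\psi$ be given by Proposition \ref{base}. As $V$ meets
$B$, it is not contained in $E$. Let $v_r$ be the function which
Proposition \ref{ma} associates with $\Omega_r$, and put
$\Psi_r=\psi+v_r$. Along a sequence $r\to0$, the $\Psi_r$ converge in
$L^1_\loc$ to a $b$-psh function $\Psi$.

\step{3} The current $S$ charges no proper analytic subset of $V$. By
Proposition \ref{nolelong}, $\nu(\Psi,\cdot)=0$ almost everywhere for the
finite measure $\omega\wedge S$. By Proposition \ref{ma} (iii) and
Lemma \ref{slope}, the functions $D_r(\Psi_r)$ are uniformly bounded on
$V$ and tend to $0$ almost everywhere. Therefore, for each $k$,
\begin{equation}\label{loss}
\int e^{kD_r(\Psi_r)}\,\omega\wedge S\longrightarrow\|S\|.
\end{equation}

\step{4} The function $R_{k,r}\Psi_r$ satisfies the hypothesis of
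Proposition \ref{null} (ii). Integrate \eqref{reg} against $S$. On the
right hand side, all terms $p_i\,T_{v_r}*_i\rho_r$ are semipositive, and
$p_0=1\geq\xi$ on $B$. Recalling that $b=a+3\delta\omega$ and
$\int a\wedge S\leq0$, we obtain
\begin{align*}
3\delta\|S\|&\geq\int(b+dd^cR_{k,r}\Psi_r)\wedge S\\
&\geq\int(T_{v_r}*_0\rho_r)\wedge\xi S
-\frac{C_0}k\int e^{kD_r(\Psi_r)}\,\omega\wedge S.
\end{align*}
The first integral in the last line is $\int T_{v_r}\wedge\Omega_r$. Let
$r\to0$, and use Proposition \ref{ma} (ii) and \eqref{loss}:
\[
3\delta\|S\|\geq\frac{\epsilon}{12n}\,m_0-\frac{C_0}k\|S\|.
\]
The numbers $\epsilon$, $m_0$, $C_0$ and $\|S\|$ do not depend on $k$ or
$\delta$. Letting $k\to\infty$ and $\delta\to0$, we get $m_0\leq0$. This
contradiction proves the theorem. \fin

\noindent{\bf Proof of Theorem \ref{main}:} It is clear that (i) implies
(iii). Assume (iii), and choose $C$ with $C\omega-a>0$. For $\delta>0$,
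the classes $[a+\delta\omega]$ and $[C\omega-a]$ are LCK. Expanding the
powers of their sum, we find
\[
\int_V(a+\delta\omega)^k\wedge\big((C+\delta)\omega\big)^{p-k}\geq
\int_V(a+\delta\omega)^p.
\]
Letting $\delta\to0$ gives (ii).

Assume (ii), and let $t_0$ be the infimum of those $t\geq0$ for which
$[a+t\omega]$ is LCK. The class $[a+t_0\omega]$ is nef. By the binomial
formula, it satisfies (ii). By Theorem \ref{key}, it is LCK. Since the
LCK cone is open, $t_0=0$, and (i) holds.

Finally, the LCK cone is open and convex, and limits of LCK classes are
nef. By the implication (iii) $\Rightarrow$ (i), the cone is closed in
the set of big classes such that $\int_Va^p>0$ for all $V$. Hence it is
a connected component of this set. \fin

\subsection{Applications}

Corollary \ref{nosub} is immediate, since the numerical conditions are
empty.

\medskip

\noindent{\bf Proof of Corollary \ref{zero}:} If
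$dd^c\phi\geq\epsilon\omega$, then $a+dd^c(\Lambda\phi)\geq\omega$ for any
given $a$ and all large $\Lambda$. So every class is big, and the first
assertion follows. If $\tilde M$ has no compact subvarieties of positive
dimension, then the zero class is LCK. By \cite{OV3}, $M$ has an LCK
metric with positive potential. For $n\geq3$, it embeds into a Hopf
manifold by \cite{OV2}. \fin

\begin{remark}
The first assertion of Corollary \ref{zero} applies when there is a
modification $\pi:M\to M_0$, which is an isomorphism over the complement
of a finite set, and $M_0$ is a manifold with an automorphic K\"ahler
potential $\phi_0$ for the same Lee class. Indeed, near a point of this
finite set we can write $\pi_*\omega=dd^cf$, where $f$ is
plurisubharmonic and smooth away from the point. Then
$dd^c(f\circ\pi)\geq\omega$. Cut off these functions, extend them to an
automorphic function, and add a large multiple of $\phi_0\circ\pi$. The
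result is a singular automorphic K\"ahler potential for $M$.
\end{remark}

Let now $\pi:\hat M\to M$ be the blow-up of a point. Fix a lift
$x\in\tilde M$ of this point, with exceptional divisor $F_0$. The current
$F=\sum_je^{j\ell}[\gamma^jF_0]$ is automorphic. It is cohomologous to a
smooth automorphic form $e$, and $-e$ restricts to the Fubini--Study
class on $F_0$. The class $[\pi^*\omega-\eta e]$ is LCK for small
$\eta>0$ \cite{Vu}. On a K\"ahler manifold, the Seshadri constant is
usually smaller than the supremum of the Lelong numbers of K\"ahler
currents. In the following situation the two are equal.

\begin{corollary}\label{seshadri}
Suppose that $\tilde M$ has no compact subvarieties of positive
dimension, and let $t>0$. The class $[\pi^*a-te]$ on $\hat M$ is LCK if
and only if $[a]$ contains an LCK current whose Lelong number at $x$ is
greater than $t$.
\end{corollary}

\pf If $[\pi^*a-te]$ is LCK, then so is $[\pi^*a-t'e]$ for some $t'>t$.
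Let $A$ be an automorphic K\"ahler form in the latter class. Then
$\pi_*(A+t'F)$ is an LCK current in $[a]$, with Lelong number $t'$ at $x$.

Conversely, let $T\geq\epsilon\omega$ be an LCK current in $[a]$, with
Lelong number $t'>t$ at $x$. Then $\pi^*T-t'F\geq\epsilon\pi^*\omega$.
Hence $[\pi^*a-te]$ is the sum of the class of a positive current and of
$[\epsilon\pi^*\omega]+(t'-t)[F]$. For small $\eta>0$, write the latter
class as
\[
\epsilon[\pi^*\omega-\eta e]+(t'-t+\epsilon\eta)[F].
\]
This shows that $[\pi^*a-te]$ is big. The compact subvarieties of
positive dimension in the covering of $\hat M$ lie in the divisors
$\gamma^jF_0$, where $[\pi^*a-te]$ restricts to a K\"ahler class. So
Theorem \ref{main} applies to $\hat M$. \fin

The assumption on the monodromy enters the proof through the properness
of $h$ and the finiteness of the constant $c$ in Proposition \ref{ma}. For
a monodromy group of higher rank, the sets $\{h<R\}$ have infinite
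volume, and the estimate \eqref{mixed} is lost. We expect that the result
remains true.

\begin{conjecture}
Theorem \ref{main} holds on every compact LCK manifold.
\end{conjecture}

\end{document}
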